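\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\qs}{qs}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\db}{\bar\partial}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Optimal rates for the Bergman shift]{Optimal rates for the Hessenberg matrix of the Bergman shift on quasidisks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the Hessenberg matrix of multiplication by $z$ in the basis of Bergman polynomials of a Jordan domain. Saff and Stylianopoulos proved that the diagonals of $M$ converge to the Laurent coefficients of the exterior conformal map when the boundary is piecewise analytic without cusps. We show that they converge at the rate $O(\log n/n)$ for every quasiconformal boundary, and that the logarithm cannot be removed on any diagonal. For chord-arc boundaries the normalized entries have error $o(1/n)$, uniformly over the whole $n$-th column. For boundaries of class $C(p+1,\alpha)$ the error on each diagonal is $O(n^{-1-2(p+\alpha)})$. These two rates are also optimal. As an application, the shape recovery algorithm based on $M$ converges uniformly for every chord-arc curve.
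\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a Jordan curve in $\C$, with interior $G$ and exterior $\Omega\ni\infty$. Put $\langle f,g\rangle:=\int_Gf\bar g\,dA$, where $dA$ is area measure. The \emph{Bergman polynomials}
$$
p_n(z)=\lambda_nz^n+\cdots,\quad \lambda_n>0,\quad n=0,1,\ldots,
$$
are orthonormal for this inner product. In this basis the \emph{Bergman shift} $f\mapsto zf$ has the upper Hessenberg matrix $M$ with entries $b_{j,n}:=\langle zp_n,p_j\rangle$.

Let $\D$, $\T$ and $\Delta$ be the unit disk, its boundary and its exterior. Let
$$
\Psi(w)=bw+b_0+\frac{b_1}{w}+\frac{b_2}{w^2}+\cdots,\qquad b_{-1}:=b=\capa(\Gamma),
$$
map $\Delta$ conformally onto $\Omega$, and put $\Phi:=\Psi^{-1}$. We compare $b_k$ with the normalized entries
$$
b_k^{(n)}:=\sqrt{\frac{n-k+1}{n+1}}\;b_{n-k,n},\qquad -1\le k\le n.
$$
Since $b_{n+1,n}=\lambda_n/\lambda_{n+1}$, we have
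\begin{equation}\label{eq:tau}
\frac{b_{-1}^{(n)}}{b}=\frac{\tau_{n+1}}{\tau_n},\qquad\text{where }\ \tau_n:=\sqrt{\frac{n+1}{\pi}}\,\frac1{\lambda_nb^{n+1}} .
\end{equation}

Three classes of curves will appear. The curve $\Gamma$ is \emph{quasiconformal} if $\Psi$ extends to a quasiconformal homeomorphism of the plane; such a curve need not be rectifiable. It is \emph{chord-arc} if it is rectifiable and the shorter arc between any two of its points has length at most a constant times their distance. It belongs to $C(p+1,\alpha)$, where $p\ge0$ is an integer and $0<\alpha<1$, if its arclength parametrization has a derivative of order $p+1$ in $\mathrm{Lip}\,\alpha$. Each class contains the next. Boundaries of Lipschitz domains, and piecewise $C^1$ curves without cusps, are chord-arc.

The main theorem of Saff and Stylianopoulos \cite[Thm 2.1]{SS} concerns piecewise analytic curves without cusps. It states that
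\begin{equation}\label{eq:SS}
b_{-1}^{(n)}=b+O(1/n),\qquad b_k^{(n)}=b_k+O(1/\sqrt n)\quad\text{for fixed }k\ge0 .
\end{equation}
The proof rests on the strong asymptotics of $p_n$ from \cite{St}. Simanek \cite{Si} showed, for general measures, that convergence of the diagonals with a nonzero limit on the subdiagonal is equivalent to ratio asymptotics with a nonzero limit.

The closest work to ours is that of Beckermann and Stylianopoulos \cite{BS}. Let $F_n$ be the Faber polynomials, so that $F_{n+1}(\Psi(w))=w^{n+1}+e_n(w)$ with $e_n(\infty)=0$, and put
$$
f_n:=\frac{F_{n+1}'}{\sqrt{\pi(n+1)}},\qquad \varepsilon_n:=\frac1{\pi(n+1)}\int_\Delta|e_n'|^2\,dA .
$$
For quasiconformal $\Gamma$, \cite[Thm 1.2]{BS} gives
\begin{equation}\label{eq:BS}
|b_k^{(n)}-b_k|\le c(\Gamma)(k+2)\max(\varepsilon_{n-k-1},\ldots,\varepsilon_{n+1}).
\end{equation}
For fixed $k$ this is $O(1/n)$ in the setting of \eqref{eq:SS}, and $O(n^{-2(p+\alpha)})$ for $\Gamma\in C(p+1,\alpha)$. It yields convergence only when $\varepsilon_n$ is known to tend to zero. More recent results on strong asymptotics are in \cite{MW}, for a class of domains with corners, and in \cite{Hu}, for finitely smooth curves and weights.

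Our purpose is to find the optimal rate in each of the three classes. In the largest class no decay of $\varepsilon_n$ is needed. For smooth curves only, we shall use the following facts from \cite[\S\S1--2]{BS}; the last of them is due to Suetin \cite[Lem.~1.5]{Su}. Note that $\langle f_n,p_n\rangle=\tau_n$.

\begin{lemma}\label{lem:BS}
Suppose that $\Psi$ has a quasiconformal extension with $|\db\Psi|\le\kappa|\partial\Psi|$, $\kappa<1$. Then, for $m\ge n\ge0$,
$$
(n+1)\frac{|b_{n+1}|^2}{b^2}\le\varepsilon_n\le1-\tau_n^2,\qquad
|\langle f_m,p_n\rangle-\delta_{m,n}|\le\frac{\sqrt{\varepsilon_m\varepsilon_n}}{1-\kappa^2}.
$$
If $\Gamma\in C(p+1,\alpha)$, then $\varepsilon_n=O(n^{-2(p+\alpha)})$.
\end{lemma}

\section{Main results}

The theorems of this section are applied in Section~\ref{sec:rec} and proved in Section~\ref{sec:proofs}.

Fix a conformal map $\varphi:\D\to G$. The \emph{welding homeomorphism} is $\Theta:=\Phi\circ\varphi:\T\to\T$, and we write $\Theta(e^{ix})=e^{i\theta(x)}$ with $\theta$ continuous and increasing. Divide $\T$ into $n$ equal arcs, and let $2\pi\omega_1,\ldots,2\pi\omega_n$ be the lengths of their preimages under $\Theta$. The entropy
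$$
\mathcal H_n:=\frac1n\sum_{l=1}^n\log\frac1{n\omega_l}\ \ge0
$$
measures how far the exterior harmonic measure is from the interior one at scale $1/n$.

\begin{theorem}\label{th:qc}
Assume that $\Gamma$ is quasiconformal. Then, for all $n\ge2$ and $-1\le k\le n$,
$$
|b_k^{(n)}-b_k|\le c_1(\Gamma)(k+2)\frac{1+\mathcal H_n}{n}\le c_2(\Gamma)(k+2)\frac{\log n}{n}.
$$
\end{theorem}

In particular, $b_{n-k,n}=b_k+O(\log n/n)$ for each fixed $k$. For chord-arc curves both the logarithm and the dependence on $k$ disappear.

\begin{theorem}\label{th:ca}
Assume that $\Gamma$ is chord-arc. Then
$$
\max_{-1\le k\le n}|b_k^{(n)}-b_k|=o(1/n),\qquad n\to\infty.
$$
\end{theorem}

This is stronger than \eqref{eq:SS} and \eqref{eq:BS} even for polygons. For smooth curves we gain a full power of $n$ over \eqref{eq:BS}.

\begin{theorem}\label{th:sm}
Assume that $\Gamma\in C(p+1,\alpha)$. Then, for each fixed $k\ge-1$,
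$$
b_k^{(n)}=b_k+O\big(n^{-1-2(p+\alpha)}\big),\qquad n\to\infty.
$$
\end{theorem}

None of the three rates can be improved in its class, and no rate is valid for all Jordan curves.

\begin{theorem}\label{th:sharp}
Let $\delta_n$ be positive numbers tending to zero.
\begin{enumerate}
\item[(a)] There is a quasiconformal curve such that, for every $k\ge-1$,
$$
\limsup_{n\to\infty}\frac{n}{\log n}\,|b_k^{(n)}-b_k|>0 .
$$
\item[(b)] There is a $C^1$ Jordan curve with $b_{-1}^{(n)}-b>\delta_n/n$ for infinitely many $n$.
\item[(c)] Each class $C(p+1,\alpha)$ contains a curve with
$$
\limsup_{n\to\infty}\,n^{1+2(p+\alpha)}\big(b_{-1}^{(n)}-b\big)>0 .
$$
\item[(d)] There is a rectifiable Jordan curve with $b-b_{-1}^{(n)}>\delta_n$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

\begin{remark}
Optimality refers to the classes, and individual curves can do better. We do not address the rate $n^{-2}$ observed numerically for a triangle in \cite[\S4]{SS}. Our upper bounds do not cover curves with cusps.
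\end{remark}

The proofs have two main ingredients. One is an exact formula for $b_k^{(n)}-b_k$ in terms of the Cauchy transforms of $\bar p_n$ and $\bar p_{n-k}$ (Lemma~\ref{lem:id}). The other is a uniform bound for these transforms (Lemma~\ref{lem:sup}).

\section{The recovery algorithm}\label{sec:rec}

The numbers $b_k^{(n)}$ can be computed from finitely many area moments of $G$. The algorithm of \cite[\S3]{SS} approximates $\Gamma$ by the image of $\T$ under
$$
\Psi_m^{(n)}(w):=\sum_{k=-1}^mb_k^{(n)}w^{-k}.
$$
The experiments in \cite{SS} use $m=n/2$. That choice is justified there for analytic curves, while for curves with corners the analysis asks for $n$ larger than $m^4$; see \cite[Thm 3.1, Rem.~3.2]{SS}. The next result closes this gap.

\begin{theorem}\label{th:rec}
Let $m=m(n)\le n$ tend to infinity with $n$. If $\Gamma$ is chord-arc, then $\Psi_m^{(n)}\to\Psi$ uniformly on $\T$. The same is true for every quasiconformal $\Gamma$, provided that $m^2\log n=o(n)$.
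\end{theorem}

\section{Proofs}\label{sec:proofs}

We identify functions on $\T$ with $2\pi$-periodic functions of $x$. The norms $\|\cdot\|_r$ and the Fourier coefficients $\hat g(l)$ refer to $d\sigma=dx/2\pi$. The operators $P_{\le T}$, $P_{>T}$, $P_{<0}$, etc., keep the indicated frequencies. We write $D(z,r)$ for an open disk. The positive constants $C,c$ may change from line to line and do not depend on $n$.

\subsection{An exact formula for the error}
In this subsection $\Gamma$ is any Jordan curve. Put
$$
q_n(z):=\int_G\frac{\overline{p_n(\zeta)}}{z-\zeta}\,dA(\zeta),\qquad
u_n:=\sqrt{\frac{n+1}{\pi}}\;\overline{q_n\circ\varphi}.
$$
The function $q_n$ is continuous in $\C$, and $\db q_n=\pi\bar p_n\chi_G$. Thus it is harmonic in $G$ and analytic in $\Omega$. Since the Beurling transform is an isometry, $\|\partial q_n\|_{L^2(\C)}=\pi$. By orthogonality, $q_n(z)=\lambda_n^{-1}z^{-n-1}+\cdots$ at infinity, and
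\begin{equation}\label{eq:pq}
\int_G\frac{p_j(\zeta)\overline{p_n(\zeta)}}{z-\zeta}\,dA(\zeta)=p_j(z)q_n(z),\qquad j\le n,\quad z\in\C .
\end{equation}
For $j>n$ the two sides differ by a polynomial.

For trigonometric polynomials $X,Y$ define
\begin{equation}\label{eq:B}
\B(X,Y):=\sum_{l,m}\frac{l_-+m_-}{|l|+|m|}\,\hat X(l)\overline{\hat Y(m)}\,e^{i(l-m)x},
\end{equation}
where $l_-=\max(-l,0)$ and $0/0=0$. The first estimate below is a form of Calder\'on's bilinear inequality \cite{Ca}; we include a short proof.

\begin{lemma}\label{lem:B}
With absolute constants, $\|\B(X,Y)\|_1\le C\|X\|_2\|Y\|_2$, so that $\B$ extends to $L^2\times L^2$. Moreover,
\begin{equation}\label{eq:exp}
\int e^{c|\B(X,Y)|}\,d\sigma\le C\quad\text{if }\|X\|_\infty,\|Y\|_\infty\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Extend the trigonometric polynomials $X,Y$ harmonically to $\D$. The system
\begin{equation}\label{eq:sys}
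\partial B=X\,\partial\bar Y,\qquad \db B=\bar Y\,\db X,\qquad B(0)=0
\end{equation}
is integrable, and integration along radii shows that $B=\B(X,Y)$ on $\T$. Put $S=|X|^2+|Y|^2$ and $I=|\nabla X|^2+|\nabla Y|^2$. With $\nabla^2$ denoting the Laplacian,
$$
\nabla^2S=2I,\quad|\nabla S|^2\le4SI,\quad|\nabla B|^2\le CSI,\quad|\nabla^2B|\le CI .
$$
For $V=(\epsilon+|B|^2+S^2)^{1/2}$ we get $\nabla^2V\le\nabla^2(V^2)/(2V)\le CI$. So $V-CS$ is superharmonic. Letting $\epsilon\to0$ gives
$$
\|B\|_1\le S(0)+C\int S\,d\sigma\le C(\|X\|_2^2+\|Y\|_2^2),
$$
and the first claim follows by homogeneity.

Now let $S\le2$ and $U=\re(aB)-S/16$, where $a\in\C$, $|a|\le1$. Then
$$
\nabla^2U+|\nabla U|^2\le\big(C|a|-\tfrac18+\tfrac1{16}\big)I\le0
$$
for small $|a|$. Hence $e^U$ is superharmonic and $\int e^{\re(aB)}d\sigma\le e^{1/8}$. The four choices $\pm|a|,\pm i|a|$ give \eqref{eq:exp}. Fej\'er means and Fatou's lemma extend it to all bounded $X,Y$.
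\end{proof}

We note from \eqref{eq:B} that $\B(Y,X)=\overline{\B(X,Y)}$. If $X=P_{>T}X$ with $T>0$, then also
\begin{equation}\label{eq:high}
\begin{gathered}
\B(X,Y)=\B(X,P_{<0}Y)=P_{>T}\B(X,Y),\\
\|\B(X,Y)\|_1\le T^{-1}\|X\|_2\sum_m|m\hat Y(m)| .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:id}
Let $0\le k\le n$ and $j=n-k$. Define $R=R_{n,k}$ on $\T$ by
\begin{equation}\label{eq:R}
R\circ\Theta=u_n\bar u_j-\Theta^k-\B(u_n,u_j).
\end{equation}
Put $t=b^k\lambda_n/\lambda_j$, $t_0=\sqrt{(n+1)/(j+1)}$ and $\vartheta=tt_0/(1+tt_0)\in(0,1)$. Then $\B(u_n,u_j)$ and $R$ are continuous, and
\begin{equation}\label{eq:id}
(n+1)\big(b_k^{(n)}-b_k\big)=\sum_{l=-1}^{k-1}lb_l\hat R(l)+\vartheta kb_k\hat R(k).
\end{equation}
When $k=1$ we also have
\begin{equation}\label{eq:id2}
n\big(b_{-1}^{(n-1)}-b\big)=-(1-\vartheta)\,b\,\hat R(1).
\end{equation}
\end{lemma}

\begin{proof}
Add a suitable polynomial to $\int_G\log|z-\zeta|^2p_n\bar p_j\,dA(\zeta)$. By \eqref{eq:pq} we obtain a function $E\in C^1(\C)$ with
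\begin{equation}\label{eq:E}
\partial E=p_nq_j,\qquad \db E=\overline{p_jq_n}.
\end{equation}
We compute $E$ on $\Gamma$ from both sides. Put $S=\sqrt{(n+1)(j+1)}$.

In $\D$ we have $S\partial(E\circ\varphi)=\bar u_j\partial u_n$ and $S\db(E\circ\varphi)=u_n\db\bar u_j$. After a constant is added to $E$, the function $u_n\bar u_j-SE\circ\varphi$ therefore solves \eqref{eq:sys} with $X=u_n$, $Y=u_j$. Dilating and using Lemma~\ref{lem:B}, we find that on $\T$
\begin{equation}\label{eq:BE}
\B(u_n,u_j)=u_n\bar u_j-SE\circ\varphi,\qquad R=SE\circ\Psi-w^k .
\end{equation}

In $\Delta$ we expand
$$
(p_nq_j)(\Psi)\Psi'=\sum_{l\le k}A_lw^{l-1},\qquad (p_jq_n)(\Psi)\Psi'=\sum_{l\ge k}B_lw^{-l-1},
$$
where $A_k=t$ and $B_k=1/t$. By \eqref{eq:E}, the angular derivative of $E\circ\Psi$ on $|w|=r>1$ is $i\sum A_lw^l-i\sum\bar B_l\bar w^{-l}$. Take Fourier coefficients and let $r\to1$. Since $t_0-1/t_0=k/S$, this gives $l\hat R(l)=SA_l$ for $l<k$, and
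$$
k\hat R(k)=S\Big(t-\frac1t-t_0+\frac1{t_0}\Big)=\frac{S(t-t_0)}{\vartheta}.
$$
On the other hand, integration over a large circle yields
$$
b_{j,n}=\frac1{2\pi i}\oint zp_n(z)q_j(z)\,dz=\sum_{l=-1}^kb_lA_l .
$$
As $(n+1)(b_k^{(n)}-b_k)=S(b_{j,n}-t_0b_k)$, we obtain \eqref{eq:id}. For $k=1$ we have $b_{-1}^{(n-1)}=bt_0/t$ and $S=nt_0$, which gives \eqref{eq:id2}.
\end{proof}

By the area theorem, $\sum_{l\ge1}l|b_l|^2\le b^2$. Hence
\begin{equation}\label{eq:area}
\sum_{l=-1}^k|lb_l|\le(k+1)b,\qquad k\ge0 .
\end{equation}

The generating series $(\Psi(w)-z)^{-1}=\sum_{m\ge0}F_{m+1}'(z)w^{-m-1}/(m+1)$ shows that $\bar u_n\circ\Theta^{-1}=w^{-n-1}d_n$ on $\T$, where
\begin{equation}\label{eq:d}
d_n(w):=\sum_{l\ge0}\sqrt{\frac{n+1}{n+l+1}}\,\langle f_{n+l},p_n\rangle\,w^{-l}.
\end{equation}
Put $\mathcal D_\pm(g):=\sum_{l>0}l|\hat g(\pm l)|^2$.

\begin{lemma}\label{lem:tau}
For every $n\ge0$,
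$$
\int|u_n-\Theta^{n+1}|^2\,\frac{d\theta}{2\pi}=\|d_n-1\|_2^2\le2(1-\tau_n)\le\frac{\mathcal D_-(\Theta^{n+1})}{n+1}.
$$
\end{lemma}

\begin{proof}
We have $\sum_m|\langle f_m,p_n\rangle|^2=\pi^{-2}\int_\Omega|q_n'|^2dA\le1$. Thus $\|d_n\|_2\le1$, and $\hat d_n(0)=\tau_n$ gives the first inequality.

For the second, let $h=\Theta^{n+1}$ and assume $\mathcal D_-(h)<\infty$. As $h$ is continuous and of bounded variation, $\frac i{2\pi}\int g\,d\bar h$ is the Abel sum of $\sum_l l\hat g(l)\overline{\hat h(l)}$ for every continuous $g$. The choice $g=h$ gives
\begin{equation}\label{eq:deg}
\mathcal D_+(\Theta^{n+1})-\mathcal D_-(\Theta^{n+1})=n+1 .
\end{equation}
Next take $g=P\circ\varphi=P\circ\Psi\circ\Theta$, where $P'=p_n$. The integral is then $\lambda_nb^{n+1}$, while $\mathcal D_+(g)=1/\pi$ and $\mathcal D_-(g)=0$. By Cauchy--Schwarz, $\tau_n^{-2}\le1+\mathcal D_-(h)/(n+1)$, and the claim follows.
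\end{proof}

\subsection{Proof of Theorem~\ref{th:qc}}
Extend $\Psi$ to a $K$-quasiconformal homeomorphism of $\C$, with inverse $\Phi$. We use the following standard facts; see \cite[Ch.~3]{AIM}. The curve $\Gamma$ has zero area. The substitution $z=\Psi(w)$ preserves $W^{1,2}_{\rm loc}$ and changes integrals $\int h|\nabla g_1||\nabla g_2|\,dA$, $h\ge0$, by a bounded factor. Finally, $\Psi$ and $\Phi$ are quasisymmetric:
\begin{equation}\label{eq:qs}
\frac{|\Psi(w_1)-\Psi(w)|}{|\Psi(w_2)-\Psi(w)|}\le C\max(t^K,t^{1/K}),\qquad t=\frac{|w_1-w|}{|w_2-w|},
\end{equation}
and likewise for $\Phi$.

For $n\ge1$ and $z=\Psi(\zeta)\in\Gamma$ put $\rho_n(z):=|\Psi((1+1/n)\zeta)-z|$. By \eqref{eq:qs}, if $|w-\zeta|\le3/n$, then $\Psi(D(w,1/(2n)))$ lies in $D(z,C\rho_n(z))$ and contains a disk of radius $c\rho_n(z)$. For $z'=\Psi(\zeta')\in\Gamma$ we also get $\rho_n(z)\le C(1+n|\zeta-\zeta'|)^K\rho_n(z')$. Therefore, with a fixed integer $N\ge K^2$,
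\begin{equation}\label{eq:rho}
\rho_n(z)\le C\rho_n(z')\big(1+|z-z'|/\rho_n(z)\big)^N .
\end{equation}
The next lemma is an inequality of Lebedev--Tamrazov type; compare \cite{LT}.

\begin{lemma}\label{lem:bern}
Let $P$ be a polynomial of degree at most $n+1$ with $|P|\le1/\dist(\cdot,\Gamma)$ in $G$. Then, for $A\ge1$ and $z_0\in\Gamma$,
$$
|P|\le C_A/\rho_n(z_0)\quad\text{in }D(z_0,A\rho_n(z_0)).
$$
\end{lemma}

\begin{proof}
Put $\beta=\max_\Gamma\rho_n|P|$, $\rho=\rho_n(z_0)$, $\zeta=\Phi(z_0)$ and $D=D(z_0,A\rho)$. Choose $A'$, depending only on $A$ and $K$, with $\Phi(D(z_0,2A\rho))\subset D(\zeta,A'/n)$. Let $a=(1+2A'/n)\zeta$. By \eqref{eq:qs}, $|z-\Psi(a)|$ is comparable to $\rho+|z-z_0|$ on $\overline G\cup D$. So by \eqref{eq:rho} the function $g=P\cdot(\rho/(z-\Psi(a)))^N$ satisfies $|g|\le C_A\beta/\rho$ on $\Gamma$.

Apply the maximum principle to $g$ in $G$, and to
$$
g\,\Phi^{-n-1}\Big(\frac{\Phi-a}{\bar a\Phi-1}\Big)^N
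$$
in $\Omega$. The last two factors are bounded below in modulus on $D\cap\Omega$. Hence $|P|\le C_A\beta/\rho$ in $D$.

It remains to bound $\beta$. Take $z_0$ where the maximum is attained. Fix $A$ so that $D$ contains a disk of radius $c\rho$ whose double lies in $G$. On that disk $|P|\le1/(c\rho)$. Averaging the subharmonic function $\log|P|$ over $D$ gives $\beta\le C\beta^{1-c^2/A^2}$, so $\beta\le C$.
\end{proof}

Put $\mu_j:=\max_\C|q_j|$. The gradient estimate for harmonic functions gives $|p_j|\le C\mu_j/\dist(\cdot,\Gamma)$ in $G$. Consequently,
\begin{equation}\label{eq:pj}
|p_j|\le C_A\mu_j/\rho_n(z_0)\quad\text{in }D(z_0,A\rho_n(z_0)),\qquad j\le n+1,\ z_0\in\Gamma .
\end{equation}

\begin{lemma}\label{lem:sup}
If $\Gamma$ is quasiconformal, then $\mu_n\le C/\sqrt{n+1}$. In particular, $\sup_n\|u_n\|_\infty<\infty$.
\end{lemma}

\begin{proof}
Write $p,q,\mu$ for $p_n,q_n,\mu_n$, and put $Q=q\circ\Psi$. Then $|Q(w)|\le\mu|w|^{-n-1}$ in $\Delta$. Let $L\ge2$ be a number to be fixed at the end; no constant below depends on it. We may assume that $\delta:=L^3/n\le1/2$. For $\zeta\in\T$ put
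$$
W_\zeta(w)=\frac{\delta^2}{\delta^2+|w-\zeta|^2},\qquad \E=\sup_{\zeta\in\T}\int_\C W_\zeta|\nabla Q|^2\,dA<\infty .
$$
We also write $d(w)=\dist(w,\T)$ and $\beta=(\E/\log L)^{1/2}$.

\emph{Step 1: $\mu^2\le C\E$.} The maximum of $|q|$ is attained at some $z_0=\Psi(\zeta)\in\Gamma$. Let $\rho=\rho_n(z_0)$. By \eqref{eq:pj}, $|\db q|\le C\mu/\rho$ in $D(z_0,\rho)$. By the Cauchy--Pompeiu formula, the mean of $q$ over $D(z_0,c\rho)$ has modulus at least $\mu/2$ if $c$ is small. On the other hand, $|q|\le\mu/3$ on the image of $D((1+3/n)\zeta,1/(2n))$, which contains a disk of radius $c\rho$. The Poincar\'e inequality now gives
$$
\mu^2\le C\int_{D(z_0,C\rho)}|\nabla q|^2dA\le C\int_{D(\zeta,C/n)}|\nabla Q|^2dA\le C\E .
$$

\emph{Step 2: $|Q|\le C\beta$ where $d>\delta/L$.} For $\zeta\in\T$ let $\omega(r)$ be the oscillation of $Q$ on the circle $|w-\zeta|=r$. Cauchy--Schwarz on these circles gives $\int_0^\delta\omega(r)^2dr/r\le C\E$. So $\omega(r)\le C\beta$ for some $r=r(\zeta)\in[L/n,L^2/n]$. This circle passes through $(1+r)\zeta$, where $|Q|\le\mu/L\le C\beta$. Thus $|Q|\le C\beta$ on the whole circle. Cover $\T$ by finitely many of the disks $D(\zeta,r(\zeta))$. Outside the images of their closures, $q$ is harmonic, and it vanishes at infinity. The maximum principle proves the claim.

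\emph{Step 3: for each $W=W_\zeta$,}
\begin{equation}\label{eq:X}
X:=\frac1\delta\int_\C W|Q||\nabla Q|\,dA\le\frac{C\E}{\sqrt{\log L}} .
\end{equation}
We have $\int_{d\le t}W\,dA\le Ct\delta$ for $t\le\delta$. By Steps 1 and 2,
$$
\int_{d\le\delta}W|Q|^2dA\le C\delta^2(\mu^2/L+\beta^2)\le C\delta^2\beta^2 .
$$
So the set $\{d\le\delta\}$ contributes at most $C\beta\sqrt\E$ to $X$.

Cover $\{d>\delta\}$ by disks $D(w,d(w)/4)$, $d(w)>\delta$, with bounded overlap. Let $\chi$ be a standard cutoff equal to $1$ on one such disk $D$ and supported in its double. Caccioppoli's inequality for $q$, with the cutoff $\chi\circ\Phi$, gives $\int_D|\nabla Q|^2dA\le C\beta^2$. Hence the mean of $|Q||\nabla Q|$ over $D$ is at most $C\beta^2/d(w)$. Both $W$ and $d$ vary by a bounded factor on $D$. The remaining contribution to $X$ is therefore at most
$$
C\beta^2\int_{d>\delta/2}\frac{\delta\,dA(w)}{|w-\zeta|^2d(w)}\le C\beta^2\int_{\delta/2}^\infty\frac{\delta\,dt}{t^2}\le C\beta^2 .
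$$
This proves \eqref{eq:X}.

\emph{Step 4: conclusion.} Define a Lipschitz function $h$ by
$$
h(w)=\frac{\delta}{1-(1-\delta)\zeta/w}\quad(|w|\ge1),\qquad h(w)=\frac{\delta}{1-(1-\delta)\zeta\bar w}\quad(|w|\le1).
$$
In $\D$ we have $\re h\ge|h|^2\ge cW$ and $|\nabla h|\le CW/\delta$. The function $H=h\circ\Phi$ is in $W^{1,2}_{\rm loc}$, is analytic in $\Omega$, and has $H(\infty)=\delta$. Hence, almost everywhere,
$$
H(z)=\delta+\frac1\pi\int_G\frac{\db H(\xi)}{z-\xi}\,dA(\xi).
$$
By Fubini's theorem and \eqref{eq:pq},
$$
\int_GH|p|^2\,dA=\delta-\frac1\pi\int_G\db H\,pq\,dA .
$$
Since $|p|\le|\nabla q|$ in $G$, it follows that $\int_G(W\circ\Phi)|p|^2dA\le C\delta+CX$.

Let $J_q=|\partial q|^2-|\db q|^2$ be the Jacobian of $q$. Integration by parts and $|\nabla W|\le W/\delta$ give
$$
\Big|\int_\C(W\circ\Phi)J_q\,dA\Big|\le\int_\C|q||\nabla(W\circ\Phi)||\nabla q|\,dA\le CX .
$$
As $|\nabla q|^2=2J_q+4\pi^2|p|^2\chi_G$, we conclude from \eqref{eq:X} that
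$$
\E\le C\delta+C\E/\sqrt{\log L}.
$$
Fix $L$ so large that the last term is at most $\E/2$. Then $\mu^2\le C\E\le CL^3/n$.
\end{proof}

We can now finish the proof of Theorem~\ref{th:qc}. Let $j\le m\le n+1$, and let $E$ be the function \eqref{eq:E} for the pair $m,j$. Let $I_1,\ldots,I_n$ be the preimages under $\Theta$ of the $n$ equal arcs, so that $\sigma(I_l)=\omega_l$. Each $\varphi(I_l)$ lies in a disk $D(z_0,C\rho_n(z_0))$ with $z_0\in\Gamma$. In that disk $|\nabla E|\le C\mu_m\mu_j/\rho_n(z_0)$, by \eqref{eq:pj}. By \eqref{eq:BE} and Lemma~\ref{lem:sup}, the oscillation of $\B(u_m,u_j)$ on $I_l$ is at most $C$.

Let $a_l=\max_{I_l}|\B(u_m,u_j)|$. Then \eqref{eq:exp} gives $\sum_l\omega_le^{ca_l}\le C$, and Jensen's inequality gives
$$
\frac1n\sum_{l=1}^n\big(ca_l+\log(n\omega_l)\big)\le\log C .
$$
Hence $\|R_{m,m-j}\|_1\le C+\frac1n\sum_la_l\le C(1+\mathcal H_n)$. The first inequality of the theorem follows from \eqref{eq:id}, \eqref{eq:id2} and \eqref{eq:area}. The welding of a quasiconformal curve is quasisymmetric, hence H\"older continuous \cite[Ch.~5]{Po}. Thus $\omega_l\ge cn^{-C}$ and $\mathcal H_n\le C\log n$. \qed

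\subsection{Proof of Theorem~\ref{th:ca}}
By Lavrentiev's theorem (see \cite{JK}), both harmonic measures of a chord-arc curve are $A_\infty$-equivalent to arclength, and hence to each other. So $\theta$ is absolutely continuous, $\theta'>0$ a.e., and $\theta'\in L^r$ and $\Psi'\in H^r(\Delta)$ for some $r\in(1,2]$.

The probability measure $\nu_n$ that has mass $|\widehat{\Theta^n}(l)|^2$ at each point $l/n$ has the characteristic function
$$
\chi_n(t)=\int e^{in(\theta(x+t/n)-\theta(x))}\,d\sigma\ \longrightarrow\ \int e^{it\theta'}\,d\sigma .
$$
Thus $\nu_n$ converges weakly to the distribution of $\theta'$, which is carried by $(0,\infty)$. In particular, $\|P_{\le T}\Theta^n\|_2\to0$ for every fixed $T$. By Jensen's inequality, $1-\re\chi_n(t)\le2\min(1,|t|^r\|\theta'\|_r^r)$. Dominated convergence gives
$$
\frac{\mathcal D_+(\Theta^n)+\mathcal D_-(\Theta^n)}{n}=\frac2\pi\int_0^\infty\frac{1-\re\chi_n(t)}{t^2}\,dt\ \longrightarrow\ \int\theta'\,d\sigma=1 .
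$$
By \eqref{eq:deg}, $\mathcal D_-(\Theta^n)=o(n)$. Convergence in measure means the same for $dx$ and for $d\theta$. So Lemmas~\ref{lem:tau} and~\ref{lem:sup} yield
\begin{equation}\label{eq:conv}
\|u_n-\Theta^{n+1}\|_2\to0,\qquad \|P_{\le T}u_n\|_2\to0\quad\text{for every fixed }T .
\end{equation}

By \eqref{eq:exp}, Lemma~\ref{lem:sup} and H\"older's inequality with $\theta'\in L^r$, the family $\{R_{n,k}\}$ is bounded in every $L^s(\T)$, $s<\infty$. The right side of \eqref{eq:id} equals $\int R_{n,k}S_{n,k}\,d\sigma$, where $S_{n,k}$ is a convex combination of two consecutive partial sums of $-w\Psi'=\sum lb_lw^{-l}$. By M.~Riesz's theorem the $S_{n,k}$ are bounded in $L^r$, and they converge in $L^r$ when $k\to\infty$. In particular, a term that is bounded in every $L^s$ and tends to zero in measure contributes $o(1)$ to the integral.

It suffices to show that the integral tends to zero along sequences $(n,k)$ for which $n\to\infty$ and $j=n-k$ either tends to infinity or is constant.

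Suppose $j\to\infty$. Since $\B(P_{>0}u_n,P_{>0}u_j)=0$, Lemma~\ref{lem:B} and \eqref{eq:conv} show that $R_{n,k}\to0$ in measure. This settles the first case. By \eqref{eq:id2}, it also settles $k=-1$.

Suppose $j$ is constant. By \eqref{eq:high} and \eqref{eq:conv}, $\B(u_n,Y)\to0$ in $L^1$ for every trigonometric polynomial $Y$. By Lemma~\ref{lem:B} the same holds for $Y=u_j$. So, up to a term that tends to zero in measure, $R_{n,k}=w^k(d_j-1)$. Here $d_j$ is a fixed bounded function and $k\to\infty$. The Riemann--Lebesgue lemma finishes the proof. \qed

\subsection{Proof of Theorem~\ref{th:sm}}
Put $s=p+\alpha$, fix $k\ge0$ and let $j=n-k$. By Lemma~\ref{lem:id} it is enough to prove that $\hat R_{n,k}(l)=O(n^{-2s})$ for each fixed $l$.

By Lemmas~\ref{lem:BS} and~\ref{lem:tau} and by \eqref{eq:d}, $\|d_n-1\|_2=O(n^{-s})$, and each fixed Fourier coefficient of $d_n-1$ is $O(n^{-2s})$. The first two terms of \eqref{eq:R} contribute to $R$ the function
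$$
w^k(\bar d_nd_j-1)=w^k\big[(\bar d_n-1)+(d_j-1)+(\bar d_n-1)(d_j-1)\big],
$$
whose fixed coefficients are thus $O(n^{-2s})$. It remains to show that
\begin{equation}\label{eq:goal}
\int\B(u_n,u_j)\,\Theta^{-l}\theta'\,d\sigma=O(n^{-2s}).
\end{equation}

By the Kellogg--Warschawski theorem \cite[\S3.3]{Po}, $\theta\in C^{p+1,\alpha}$ and $\theta'>0$. We use a pseudoanalytic extension in the manner of Dyn'kin \cite{Dy}. Take a complex $\kappa\in C_c^\infty(\mathbb R)$ with $\int t^m\kappa\,dt=i^m$ for $0\le m\le p+1$, and put $\theta(x+iy)=\int\theta(x+yt)\kappa(t)\,dt$. By Taylor's formula, $|\db\theta|\le Cy^s$ and $\im\theta\ge2c_0y$ for $0\le y\le y_0$, with some $c_0,y_0>0$.

For $g=e^{i(j+1)\theta}$, write $\hat g(m,y)$ for its Fourier coefficients at height $y$. Then $\partial_y(e^{my}\hat g(m,y))=-2ie^{my}\widehat{\db g}(m,y)$. By Minkowski's inequality,
$$
\|P_{\le c_0n}\Theta^{j+1}\|_2\le Ce^{-c_0ny_0}+C\int_0^{y_0}ny^se^{-c_0ny}\,dy=O(n^{-s}).
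$$
The same holds with $n$ in place of $j$. Split $u_n=X_1+X_2$ and $u_j=Y_1+Y_2$, where $X_1=P_{\le c_0n}u_n$ and $Y_1=P_{\le c_0n}u_j$. By Lemma~\ref{lem:tau}, $\|X_1\|_2+\|Y_1\|_2=O(n^{-s})$.

Now $\B(X_2,Y_2)=0$ and $\|\B(X_1,Y_1)\|_1=O(n^{-2s})$. The two mixed terms have $L^1$ norm $O(n^{-s})$, and by \eqref{eq:high} they have no frequencies in $[-c_0n,c_0n]$. By Jackson's theorem, $\Theta^{-l}\theta'\in C^{p,\alpha}$ is uniformly within $O(n^{-s})$ of a trigonometric polynomial of degree at most $c_0n$. This proves \eqref{eq:goal}. \qed

\subsection{Proof of Theorem~\ref{th:sharp}}
\emph{Part} (a). We construct the curve through its welding. Two known ideas enter. Riesz products give quasisymmetric maps of large entropy, as in \cite{BA}. Weldings of polynomial lemniscates are roots of Blaschke products \cite{EKS}, and for these the bound in Lemma~\ref{lem:tau} vanishes at one degree. We imitate such a welding and modulate its phase.

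\emph{Step 1: a Riesz product.} For $J\ge1$ put $N=4^J$ and
$$
\nu(x)=\prod_{m=J}^{2J-1}\big(1+\tfrac12\cos4^mx\big).
$$
This function has period $2\pi/N$ and mean $1$. Its integrals over adjacent intervals of equal length $t$ have ratio at most an absolute constant $K_0$. Indeed, the factors with $2\pi4^{-m}\le t$ have a product of mean $1$ and period at most $t$. The product of the others has logarithmic derivative at most $C/t$ in modulus.

Let $V$ be the polynomial with $V(0)=1$ and $\re V=\nu$ on $\T$. Its coefficients are nonnegative, so $2^{-J}\le\nu\le|V|\le(3/2)^J$ on $\T$. For $J\le m<2J$ we have $\int\nu\cos4^mx\,d\sigma=\frac14$ and $\int\nu\cos^24^mx\,d\sigma=\frac12$. Since $\log(1+y)\ge y-\frac45y^2$ for $y\ge-\frac12$,
\begin{equation}\label{eq:Lam}
\Lambda:=\int\nu\log|V|\,d\sigma\ge\int\nu\log\nu\,d\sigma\ge\frac J{40}.
\end{equation}

\emph{Step 2: a Baire space.} Let $\qs(\theta)$ be the supremum of $|\theta(I)|/|\theta(I')|$ over adjacent intervals of equal length. Let $\mathcal S$ be the set of $\theta\in C^\infty(\mathbb R)$ with $\theta'>0$, $\theta(x+2\pi)=\theta(x)+2\pi$ and $\qs(\theta)<11K_0$. Let $\overline{\mathcal S}$ be its closure in the uniform metric.

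By the conformal welding theorem \cite[\S5.10]{AIM}, each $\theta\in\overline{\mathcal S}$ comes from a unique pair $\varphi,\Psi$ with $b=1$ and $b_0=0$. The map $\Psi$ has a $K$-quasiconformal extension with $K$ absolute. Such normalized maps form a compact family. If $\theta_i\to\theta$, then any limit point $\Psi$ of the $\Psi_i$, together with the limit of $\varphi_i=\Psi_i\circ\Theta_i$ on $\T$, solves the welding problem for $\theta$. By uniqueness, $\Psi|_\T$ depends continuously on $\theta$. The same is then true of the moments of $G$, and of each $b_k^{(n)}-b_k$.

By Baire's theorem, it now suffices to find for each $k\ge-1$ a number $c_k>0$ such that, for every $n_0$, the open set
\begin{equation}\label{eq:open}
\big\{\theta\in\overline{\mathcal S}:\ |b_k^{(n)}-b_k|>c_k\,n^{-1}\log n\ \text{ for some }n\ge n_0\big\}
\end{equation}
is dense.

\emph{Step 3: the perturbation.} Fix $\theta_*\in\mathcal S$, $k\ge0$, $0<\epsilon<1$, and a smooth real periodic function $\psi$ with $|\psi|\le1$. In the rest of part (a), the symbols $O$ and $o$ may depend on these data, whereas $C,c$ are absolute.

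For large $n$ take $J=\lfloor\eta\log n\rfloor$. Call a quantity \emph{negligible} if it is $O(N^Cn^{-c})$. Only finitely many pairs of exponents will occur. We fix the absolute constant $\eta>0$ so small that all these quantities tend to zero.

Let $h$ be a smooth real function with $e^{ih(y)}=(2e^{iy}+1)/(e^{iy}+2)$. Then $h(y)-y$ is periodic and $\frac13\le h'\le3$. Put
$$
\theta_0(x)=\theta_*\Big(\int_0^x\nu\Big),\qquad \gamma=\epsilon\psi\arg V,\qquad \theta=\frac{h((n+1)\theta_0)+\gamma}{n+1}.
$$
Then $|\gamma|\le2\epsilon$, $\theta-\theta_0=O(1/n)$ and $\theta_0-\theta_*=O(1/N)$. The first two derivatives of $\theta_0$, $\gamma$ and $\log|V|$ are $O(N^C)$, and $1/\theta_0'=O(N)$. Therefore, uniformly in $x$,
$$
\theta_0'=(1+o(1))\,\theta_*'\nu,\qquad \theta'=(1+o(1))\,h'((n+1)\theta_0)\,\theta_*'\nu .
$$
On intervals shorter than some $t_0=t_0(\theta_*)$, the ratios defining $\qs(\theta)$ are thus at most $10K_0$ for large $n$. On longer intervals they converge uniformly to those of $\theta_*$. So $\theta\in\mathcal S$ for large $n$, and $\theta\to\theta_*$.

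We work with the curve of this $\theta$. For large $n$ we have $\log\theta'\le J$. Then \eqref{eq:exp} and the inequality $xy\le e^x+y\log y$ give
\begin{equation}\label{eq:BJ}
\int|\B(X,Y)|\,\theta'\,d\sigma\le CJ\|X\|_\infty\|Y\|_\infty .
\end{equation}

\emph{Step 4: the functions $u_n$ and $u_j$.} Let $j=n-k$, $Z=e^{i(n+1)\theta_0}$ and $Y_k=e^{i\gamma-ik\theta_0}$. Then
$$
\Theta^{j+1}=\tfrac12Y_k+\tfrac34\sum_{m\ge1}(-\tfrac12)^{m-1}Y_kZ^m+O(1/n).
$$
For $l\le\sqrt n$ and $m\ge1$, the phase $m(n+1)\theta_0-lx$ has a positive derivative whose reciprocal is $O(N/(mn+|l|))$. One integration by parts shows that the $l$-th Fourier coefficient of $Y_kZ^m$ is $O(N^C/(n+|l|))$, uniformly in $m$. Hence, up to a function of negligible $L^2$ norm,
\begin{equation}\label{eq:split}
\Theta^{j+1}=\tfrac12Y_k+T_k,\qquad T_k=P_{>\sqrt n}T_k,\qquad\|T_k\|_2\le2 .
\end{equation}
In particular $\|P_{<-\sqrt n}\Theta^{j+1}\|_2$ is negligible, since $Y_k'=O(N^C)$. Also
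$$
\mathcal D_-(\Theta^{j+1})\le\sqrt n+\|P_{<-\sqrt n}\Theta^{j+1}\|_2\,\|(\Theta^{j+1})'\|_2 ,
$$
so $\mathcal D_-(\Theta^{j+1})/n$ is negligible. By Lemma~\ref{lem:tau}, so are $1-\tau_j$ and $\|u_j-\Theta^{j+1}\|_2$. All of this holds for $k=0$ as well.

We have $\sum_m|m\hat Y_k(m)|=O(N^C)$ and $\theta'=O(N)$. Thus Lemma~\ref{lem:B}, \eqref{eq:high} and \eqref{eq:split} show that
$$
R\circ\Theta+\tfrac14\B(Y_0,Y_k)
$$
has negligible norm in $L^1(\theta'd\sigma)$.

\emph{Step 5: the main term.} Write $\approx$ for equality up to a function whose norm in $L^1(\theta'd\sigma)$ is at most $C\epsilon^2J+o(J)$. Put $U=e^{-ik\theta_*}$, which is smooth and independent of $n$. Expanding $e^{i\gamma}$ and using \eqref{eq:BJ}, we get
$$
\B(Y_0,Y_k)\approx\B(1,U)+i\B(\gamma,U)-i\B(1,\gamma U).
$$

For $g\in L^2$, each of the functions
$$
\B(g,U)-\bar UP_{<0}g,\qquad P_{<0}(Ug)-UP_{<0}g,\qquad P_{>0}(Ug)-UP_{>0}g
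$$
is uniformly bounded by $C\|g\|_2\sum_m|m|^{1/2}|\hat U(m)|$. To see this, take $U=e^{imx}$ and apply Cauchy--Schwarz. In the first function the multiplier is at most $|m|/(|l|+|m|)$ in modulus, and the other two involve only $|m|$ coefficients of $g$. The same bounds hold with $\psi$ in place of $U$.

Now $\B(1,\gamma U)=\overline{P_{<0}(\gamma U)}$, the function $\gamma$ is real, and the conjugate function of $\arg V$ is $-\log|V|$. Therefore
$$
\B(Y_0,Y_k)\approx i\bar U(P_{<0}\gamma-P_{>0}\gamma)\approx-\epsilon\,\bar U\psi\log|V| .
$$
Since $\log|V|=O(J)$ and $\theta\to\theta_*$, for fixed $l$ the number $\hat R(l)=\int(R\circ\Theta)\Theta^{-l}\theta'd\sigma$ is within $C\epsilon^2J+o(J)$ of
$$
\frac\epsilon4\int e^{i(k-l)\theta_*}\psi\log|V|\;\theta'\,d\sigma .
$$
Integration by parts replaces $\theta'$ by $\theta_0'$ with a negligible error, and $\theta_0'$ can be replaced by $\theta_*'\nu$ with an error $o(J)$. The function $\nu\log|V|$ has period $2\pi/N$ and $L^1$ norm $O(J)$. Averaging over its periods gives
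\begin{equation}\label{eq:main}
\Big|\hat R(l)-\frac{\epsilon\Lambda}4\int e^{i(k-l)\theta_*}\psi\,\theta_*'\,d\sigma\Big|\le C\epsilon^2J+o(J).
\end{equation}

For $k\ge0$ take $\psi=\cos((k+1)\theta_*)$. The integral in \eqref{eq:main} is $\frac12$ for $l=-1$ and zero for $0\le l\le k$. By \eqref{eq:id}, \eqref{eq:area} and \eqref{eq:Lam},
$$
(n+1)|b_k^{(n)}-b_k|\ge\Big(\frac{\epsilon}{320}-C(k+1)\epsilon^2-o(1)\Big)J .
$$
For the subdiagonal take $k=1$ and $\psi=1$. Since $t=t_0\tau_j/\tau_n\to1$, we have $\vartheta\to\frac12$, and \eqref{eq:id2} gives the same lower bound for $n|b_{-1}^{(n-1)}-b|$. Choose $\epsilon$ small, depending only on $k$. As $J\sim\eta\log n$, the sets \eqref{eq:open} are dense for suitable $c_k>0$. This proves (a).

\medskip
\emph{Parts} (b) \emph{and} (c). Let $\mathcal A$ consist of the maps $\Psi=w+g$, where $g$ is analytic in a neighborhood of $\overline\Delta$, $g(\infty)=0$ and $\max_{\overline\Delta}|g'|<\frac12$. Let $\mathcal A'\subset\mathcal A$ consist of those for which the $\mathrm{Lip}\,\alpha$ seminorm of $\Psi^{(p+1)}$ on $\T$ is less than $1$. Complete both sets in the norm $\max|g'|$.

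For an element of either completion, $|g'(w)|\le\frac12|w|^{-2}$. So $g(1/\bar w)$ extends $g$ to a $\frac12$-Lipschitz function on $\C$. Hence $\Psi(\T)$ is a $C^1$ Jordan curve with $b=1$, and Lemma~\ref{lem:BS} applies with $\kappa=\frac12$. For the second completion the curve lies in $C(p+1,\alpha)$. Each $b_{-1}^{(n)}$ depends continuously on $\Psi$.

Given $\Psi_*\in\mathcal A$, $0<a\le\frac18$ and a large $n$, put
$$
\Psi=\Psi_*\circ v,\qquad v(w)=w\,(1+aw^{-n-1})^{1/(n+1)} .
$$
For $|w|\ge1-1/n$ we have $|\Psi-\Psi_*|\le Ca/n$. By Cauchy's estimates,
\begin{equation}\label{eq:cau}
|(\Psi-\Psi_*)^{(m)}|\le C_m\,a\,n^{m-1}\quad\text{on }\overline\Delta ,
\end{equation}
with $C_m$ independent of $\Psi_*$.

For (b) let $a$ be fixed and small. Then $\Psi\in\mathcal A$, and $\Psi$ is within $C_1a$ of $\Psi_*$. For (c) let $\Psi_*\in\mathcal A'$ and $a=\eta n^{-p-\alpha}$. By \eqref{eq:cau}, $(\Psi-\Psi_*)^{(p+1)}$ tends to zero uniformly, and it has $\mathrm{Lip}\,\alpha$ seminorm at most $\frac12$ if $\eta=\eta(p,\alpha)$ is small. The H\"older quotients of $\Psi_*^{(p+1)}$ tend to zero at small distances. So $\Psi\in\mathcal A'$ for large $n$, and $\Psi\to\Psi_*$.

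Choose $r<1$ so that $\Psi_*$ is univalent in a neighborhood of $|w|\ge r$, and mark by a star the quantities belonging to $\Psi_*$. Since $v^{n+1}=w^{n+1}+a$, we have $F_{n+1}=F^*_{n+1}-a$ and $e_n=e_n^*\circ v$. For large $n$, $v$ maps $\Delta$ univalently into $\{|w|>r\}$. The bound $\varepsilon_n\le1$ for the map $\Psi_*(rw)$ then gives $\varepsilon_n\le r^{2n+2}$ for $\Psi$. Moreover, $b_n=a/(n+1)+O(r^n)$. In both cases \eqref{eq:tau} and Lemma~\ref{lem:BS} give, for large $n$,
$$
b_{-1}^{(n-1)}=\frac{\tau_n}{\tau_{n-1}}\ge\frac{1-2r^{2n+2}}{\sqrt{1-n|b_n|^2}}>1+\frac{a^2}{3n}.
$$
Baire's theorem, applied as in Step 2, proves (b) and (c).

\medskip
\emph{Part} (d). Let $x_i=2-2^{-i}$ for $i\ge1$, and let $G$ be the union of $\D$ and the set $\{z:0<\re z<2,\ |\im z|<h(\re z)\}$. Here $h$ is continuous, nonincreasing, positive on $[0,2)$, equal to $\frac12$ on $[0,x_1]$, and $h(2)=0$. Then $\Gamma$ is a rectifiable Jordan curve and $b\ge1$.

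Suppose $h$ has been defined on $[0,x_i]$. This determines $K_i=\overline G\cap\{\re z\le x_i\}$, and
$$
b\ge\capa(K_i\cup[0,2])=e^{2\eta_i}\capa(K_i)\quad\text{with }\eta_i>0 .
$$
Choose $n_i\ge i$ so large that $\eta_in_i\ge i+\log(n_i+1)+2\sum_{n<n_i}\delta_n$, and that some monic polynomial $T$ of degree $n_i$ satisfies $|T|\le(e^{\eta_i}\capa K_i)^{n_i}$ on $K_i$. On $[x_i,x_{i+1}]$ let $h$ drop so quickly that $h(x_{i+1})\le2^{-i}$ and $\|T\|_{L^2(G)}\le4(e^{\eta_i}\capa K_i)^{n_i}$, whatever the later choices are. Since $1/\lambda_{n_i}\le\|T\|_{L^2(G)}$,
$$
\prod_{n<n_i}\frac{b_{-1}^{(n)}}{b}=\frac{\sqrt{n_i+1}\,\lambda_0}{\lambda_{n_i}b^{n_i}}\le4e^{-i}\prod_{n<n_i}e^{-2\delta_n}.
$$
This cannot hold for all $i$ if $b_{-1}^{(n)}\ge b-\delta_n\ge be^{-2\delta_n}$ for all large $n$. \qed

\subsection{Proof of Theorem~\ref{th:rec}}
On $\T$,
$$
|\Psi_m^{(n)}-\Psi|\le\sum_{k=-1}^m|b_k^{(n)}-b_k|+\Big|\Psi-\sum_{k=-1}^mb_kw^{-k}\Big| .
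$$
By \eqref{eq:qs}, $\Psi$ is H\"older continuous on $\T$, so the last term tends to zero uniformly. The first sum is $o(m/n)$ in the chord-arc case, by Theorem~\ref{th:ca}. It is $O(m^2\log n/n)$ in the quasiconformal case, by Theorem~\ref{th:qc}. \qed

\end{document}
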